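\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Ca}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}.}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Optimal $A_\infty(\R)$ bounds for flows with derivative in $\BMO(\R)$, and a quantitative converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}\small
\noindent{\bf Abstract}. Let $\phi_t$ be the flow of a vector field $b$ on the line, and put $K=\exp(\frac e2\int_0^t\|\partial_xb\|_{\BMO}\,ds)$. We prove that the density of $\phi_t$ belongs to $A_p$ for $p>K$ and to $RH_q$ for $q<K/(K-1)$, and that both ranges are exact. We also find, up to absolute factors, the largest possible values of the $\BMO$ norm of the logarithm of the density, of the logarithm of its $A_\infty$ constant, and of the growth of solutions to the transport equation in $\BMO$. Conversely, we determine up to absolute factors the least value of $\int\|\partial_xb\|_{\BMO}\,ds$ needed to reach a prescribed homeomorphism. For an $L$-bi-Lipschitz map with $L$ large it is $O(\log\log L)$.
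\end{minipage}
\end{center}

\section{\large Statement of main results}\label{s1}

Given $T>0$, call a vector field $b:[0,T]\times\R\to\R$ \emph{admissible} if
\begin{equation}\label{adm}
b\in L^1(0,T;L^1_\loc(\R))\quad\text{and}\quad B(T)<\infty,\quad\text{where}\quad B(t)=\int_0^t\|\partial_xb(s,\cdot)\|_{\BMO}\,ds.
\end{equation}
Here $\|f\|_{\BMO}=\sup_I|I|^{-1}\int_I|f-f_I|\,dx$, the supremum is over bounded intervals, and $f_E$ is the mean of $f$ on $E$. We always take the continuous representative of $b(t,\cdot)$. An admissible field has a unique flow of increasing homeomorphisms
$$\phi_t(x)=x+\int_0^tb(s,\phi_s(x))\,ds.$$
This paper deals with the following pair of questions.
\begin{center}
\fbox{\parbox{13cm}{\centering How singular can $\partial_x\phi_t$ be for a given value of $B(t)$, and how large must $B(t)$ be to produce a given density?}}
\end{center}
Singularity will be measured by the constants
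$$[w]_{A_\infty}=\sup_Iw_I\exp\big(-(\log w)_I\big),\qquad [w]_{A_p}=\sup_Iw_I\big((w^{-1/(p-1)})_I\big)^{p-1},$$
and by the reverse H\"older classes $RH_q$, defined by $\sup_I(w^q)_I/(w_I)^q<\infty$.

Reimann \cite{R} showed that Zygmund fields on the line have quasisymmetric flows. For admissible fields, Jiang, Li and Xiao \cite{JLX} proved that $\partial_x\phi_t\in A_\infty$, that
\begin{equation}\label{old}
\|\log\partial_x\phi_t\|_{\BMO}\le CB(t)e^{cB(t)},
\end{equation}
and that solutions of the transport equation grow in $\BMO$ by a factor of at most $Ce^{cB(t)}$. Their constant $c$ comes from an iteration and is not specified. They asked whether $[\partial_x\phi_t]_{A_\infty}$ can be estimated, and they reached the $A_\infty$ property indirectly, through Jones's description \cite{J} of the homeomorphisms preserving $\BMO$ (see Gotoh \cite{Go} for a general form of it). Later, Ambrosio, Nicolussi Golo and Serra Cassano \cite{ANS} obtained absolute continuity and Sobolev regularity of flows from subexponential and exponential integrability of $\partial_xb$. Those hypotheses are not scale invariant, and their results do not concern Muckenhoupt classes.

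We answer both questions in terms of a single quantity. For a Borel subset $E$ of a bounded interval $I$ set
$$\ell(E,I)=1+e\log\frac{|I|}{|E|}\in[1,\infty].$$
For an increasing homeomorphism $h$ of $\R$, let $\K(h)$ be the least $K\in[1,\infty]$ such that
\begin{equation}\label{defK}
K^{-1}\ell(E,I)\le\ell(h(E),h(I))\le K\ell(E,I)\qquad\text{for all }E\subset I.
\end{equation}
Clearly $\K(h^{-1})=\K(h)$ and $\K(h_1\circ h_2)\le\K(h_1)\K(h_2)$. Moreover, $\K(h)<\infty$ exactly when $h$ is locally absolutely continuous and $h'\in A_\infty$. In that case Lemma \ref{compare} below gives
\begin{equation}\label{KLambda}
\tfrac1{16}\K(h)\le1+\log[h']_{A_\infty}+\log[(h^{-1})']_{A_\infty}\le3\K(h).
\end{equation}

\begin{thm}\label{main}
Let $b$ be admissible, $t\in[0,T]$ and $K=\exp(\frac e2B(t))$. Then
$$\K(\phi_t)\le K.$$
If $h$ is $\phi_t$ or $\phi_t^{-1}$, and $w=h'$, then:
\begin{enumerate}
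\item[\rm(i)] $\|\log w\|_{\BMO}\le3(K-1)$ and $\log[w]_{A_\infty}\le\min\{\frac32(K-1),\,C(K-1)^2\}$;
\item[\rm(ii)] $w\in RH_q$ for $1<q<K/(K-1)$, and $w\in A_p$ for $p>K$, with
$$[w]_{A_p}\le e^{(K-1)/e}\Big(\frac{p-1}{p-K}\Big)^{p-1};$$
\item[\rm(iii)] $\|u_0\circ h\|_{\BMO}\le8K\|u_0\|_{\BMO}$ for all $u_0\in\BMO$.
\end{enumerate}
\end{thm}

Part (iii) applies in particular to the solution $u_0\circ\phi_t^{-1}$ of $\partial_tu+b\,\partial_xu=0$. The next result shows that each assertion is optimal for every value of $B(t)$: the constant $e/2$ and the ranges in (ii) exactly, and the bounds in (i) and (iii) up to absolute factors.

\begin{thm}\label{sharp}
Let $B>0$ and $K=\exp(\frac e2B)$. There are two admissible fields on $[0,1]\times\R$ with $B(1)=B$ whose time-one maps $h_+$ and $h_-$ satisfy $\K(h_\pm)=K$ and:
\begin{enumerate}
\item[\rm(i)] $\|\log h_-'\|_{\BMO}=\frac2e(K-1)$ and $\log[h_-']_{A_\infty}\ge K-1-\log K$;
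\item[\rm(ii)] $h_+'\notin RH_{K/(K-1)}$ and $h_-'\notin A_K$;
\item[\rm(iii)] $\|g\circ h_+^{-1}\|_{\BMO}=K\|g\|_{\BMO}$ for some nonconstant $g\in\BMO$.
\end{enumerate}
\end{thm}

Thus the correct order in \eqref{old} is $e^{eB(t)/2}-1$, and the $A_\infty$ constant can grow doubly exponentially in $B(t)$ but no faster.

For the second question, define the \emph{cost} of an increasing homeomorphism $h$ by
$$d(h)=\inf\{B(T):\ b\text{ is admissible and }\phi_T=h\},\qquad\inf\emptyset=\infty.$$
By rescaling time, this does not depend on $T$.

\begin{thm}\label{converse}
There is an absolute constant $C$ such that every increasing homeomorphism $h$ of $\R$ satisfies
$$\frac2e\log\K(h)\le d(h)\le C\log\K(h).$$
\end{thm}

\begin{cor}\label{factor}
If $\K(h)<\infty$ and $0<\varepsilon\le1$, then $h$ is a composition of at most $1+C\varepsilon^{-1}\log\K(h)$ increasing homeomorphisms $h_j$ with $\K(h_j)\le e^\varepsilon$, and hence with $\|\log h_j'\|_{\BMO}\le6\varepsilon$. At least $\varepsilon^{-1}\log\K(h)$ factors with $\K(h_j)\le e^\varepsilon$ are needed.
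\end{cor}

We add three comments. First, the finiteness of $d(h)$ for $h'\in A_\infty$ can be seen from the path of densities $(h')^s$, $0\le s\le1$, which is familiar from BMO--Teichm\"uller theory (cf.\ \cite{FHS}). That path may be exponentially too long. If $h'=1$ on $(-\infty,0)$ and $h'=L$ on $(0,\infty)$, it costs $\frac12\log L$. But every $L$-bi-Lipschitz map has $\K(h)\le1+2e\log L$, and so $d(h)\le C\log(1+2e\log L)$.

Second, $A_\infty$ bounds on the individual maps $\phi_t$ do not force $\partial_xb\in\BMO$. The field $b(x)=2+\sin(x^2)$ has $\partial_x\phi_t=b(\phi_t)/b\in[\frac13,3]$, while $b'\notin\BMO$. The hypothesis does become necessary once the distortion is controlled on all time intervals; see Proposition \ref{necessary}.

Third, we do not determine the best multiplicative constants in Theorem \ref{main}(i), (iii), or the best $C$ in Theorem \ref{converse}.

To prove Theorem \ref{main} we differentiate $\ell(\phi_t(E),\phi_t(I))$ in time. The idea of following the measure of a set along a deformation goes back to Gehring and Reich \cite{GR}, and the exponents in (ii) resemble those in Astala's theorem \cite{As}. The number $e/2$ comes from Korenovskii's sharp John--Nirenberg inequality \cite{Ko} (see also \cite{Le}). Stolyarov and Zatitskiy \cite{SZ} proved that this inequality stays sharp on the whole line, using a homogenization whose idea they credit to Nazarov. For Theorem \ref{sharp} we need one function that is extremal for a whole family of measures at once. We build it from Cantor sets of dimension close to one, which mix scales in a similar way. Theorem \ref{converse} uses the iteration scheme of Coifman, Jones and Rubio de Francia \cite{CJR} for two measures simultaneously. The key point is that, by moving \emph{both} measures at a bounded cost, one can replace their relative density by its square root, whatever that density is.

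Section \ref{s2} contains the facts on weights and $\BMO$, Section \ref{s3} the estimates for flows, and Section \ref{s4} the proofs of the results above.

\medskip
\noindent{\bf Notation}. {\it The letter $C$ denotes absolute positive constants, which may change from line to line. The letters $I,J$ denote bounded nondegenerate intervals, $M$ is the uncentered maximal operator, $p'=p/(p-1)$, and $[w]_{A_1}=\|Mw/w\|_\infty$.}

\section{\large Weights, relative measure and mean oscillation}\label{s2}

Let $\W$ be the set of measures $\mu=w\,dx$, with $w\in L^1_\loc$ and $w>0$ a.e., that give infinite mass to every half-line. The homeomorphism $h_\mu(x)=\int_0^xd\mu$ carries $\mu$ to Lebesgue measure and intervals to intervals. Define $\BMO(\mu)$, $A_p(\mu)$, $M_\mu$ and $\ell_\mu$ by using $\mu$ in place of Lebesgue measure. Then \emph{every result on Lebesgue measure below holds for each $\mu\in\W$ with the same constants}. We write $\K(\mu,\nu)=\K(h_\nu\circ h_\mu^{-1})$; this is the least $K$ with $K^{-1}\ell_\mu\le\ell_\nu\le K\ell_\mu$.

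We use four classical facts; for the last three see also \cite[Chapter 7]{Gr}.
\begin{enumerate}
\item[(F1)] (Riesz's rising sun lemma; see \cite{Kl}.) Let $E\subset I$ and $0<|E|\le\theta|I|$, where $\theta<1$. There are at most countably many disjoint intervals $J\subset I$, covering $E$ up to a null set, with $|E\cap J|=\theta|J|$. Their union has measure $|E|/\theta$.
\item[(F2)] (\cite{CF}.) We have $A_\infty=\bigcup_pA_p$. If $w\in A_p$, then $w\,dx\in\W$, and $\K(dx,w\,dx)$ is bounded in terms of $p$ and $[w]_{A_p}$. For $p,q>1$, a weight in $A_p$ lies in some $A_{p-\epsilon}$, and a weight in $RH_q$ lies in some $RH_{q+\epsilon}$.
\item[(F3)] (\cite{CR}.) If $0<MF<\infty$ a.e.\ and $0\le\theta<1$, then $[(MF)^\theta]_{A_1}\le C/(1-\theta)$.
\item[(F4)] (\cite{Bu}; see \cite{HP} for the dependence on $p$.) The norm of $M$ on $L^{p'}(w^{1-p'}dx)$ is at most $Cp\,[w]_{A_p}$.
\end{enumerate}

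The first lemma is a form of Korenovskii's estimate \cite{Ko}.

\begin{lem}\label{mean}
If $f\in\BMO$, $E\subset I$ and $|E|>0$, then $|f_E-f_I|\le\frac12\ell(E,I)\|f\|_{\BMO}$.
\end{lem}
\begin{proof}
Let $\|f\|_{\BMO}=1$. Since $f-f_J$ has mean zero on $J$,
\begin{equation}\label{half}
|f_F-f_J|\le\frac{|J|}{2|F|}\qquad\text{for }F\subset J.
\end{equation}
Write $\log(|I|/|E|)=k+\theta$, with $k$ an integer and $0\le\theta<1$. Applying (F1) $k$ times with density $1/e$, we get sets $E=E_0,\dots,E_k\subset I$ with $|E_{i+1}|=e|E_i|$. On each interval $J$ of $E_{i+1}$, \eqref{half} gives $|f_{E_i\cap J}-f_J|\le e/2$. Averaging with the weights $|J|/|E_{i+1}|=|E_i\cap J|/|E_i|$ yields $|f_{E_i}-f_{E_{i+1}}|\le e/2$. Finally, $|f_{E_k}-f_I|\le e^\theta/2\le(1+e\theta)/2$. The sum of these bounds is $\frac12\ell(E,I)$.
\end{proof}

\begin{lem}\label{conseq}
If $\K(h)\le K<\infty$, then $h$ is locally absolutely continuous, and {\rm(i)--(iii)} of Theorem \ref{main} hold for $h$ and $w=h'$. In particular,
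\begin{equation}\label{change}
\|f\|_{\BMO(\nu)}\le8\K(\mu,\nu)\|f\|_{\BMO(\mu)}\qquad(\mu,\nu\in\W).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{defK}, $h$ and $h^{-1}$ preserve null sets, so both are locally absolutely continuous. Fix $I$. After affine changes of variables, $|I|=|h(I)|=1$, and \eqref{defK} reads
$$e^{-(K-1)/e}|E|^K\le\int_Ew\,dx\le e^{(1-1/K)/e}|E|^{1/K}.$$
Let $w_*$ and $w^*$ be the nondecreasing and nonincreasing rearrangements of $w|_I$ on $(0,1)$. Since $mw_*(m)\ge\int_0^mw_*$ and $mw^*(m)\le\int_0^mw^*$, we obtain
\begin{equation}\label{rearr}
\log w_*(m)\ge-(K-1)y,\quad\log w^*(m)\le\Big(1-\frac1K\Big)y,\quad\text{where }y=\frac1e+\log\frac1m.
\end{equation}
Integrating the powers $w_*^{-1/(p-1)}$ and $(w^*)^q$ gives (ii).

Next, \eqref{rearr} gives $\int_I(-\log w)_+\le(1+\frac1e)(K-1)\le\frac32(K-1)$. This bounds $-(\log w)_I$, and hence $\log[w]_{A_\infty}$. As $(\log w)_I\le0$ by Jensen's inequality, also
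$$\int_I|\log w-(\log w)_I|=2\int_I\big((\log w)_I-\log w\big)_+\le2\int_I(-\log w)_+\le3(K-1).$$
The quadratic bound in (i) is needed only for $K\le2$. Then \eqref{rearr} and the inequality $e^z-1-z\le\frac12z^2e^{z_+}$ give
$$-(\log w)_I=\int_I(w-1-\log w)\le(K-1)^2\int_0^1y^2e^{y/2}\,dm=C(K-1)^2.$$

For (iii), let $\|f\|_{\BMO}=1$, $\nu=w\,dx$ and $E=\{x\in I:f-f_I>\lambda\}$. If $|E|>0$, Lemma \ref{mean} gives $\lambda\le\frac12\ell(E,I)\le\frac K2\ell_\nu(E,I)$. Hence
$$\nu(E)\le\min\{1,e^{(1-2\lambda/K)/e}\}.$$
Integrating in $\lambda$, and doing the same for $-f$, we find $\int_I|f-f_I|\,d\nu\le(1+e)K$. Thus
$$\|f\circ h^{-1}\|_{\BMO}=\|f\|_{\BMO(\nu)}\le2(1+e)K\le8K.$$
The same argument applies to $h^{-1}$.
\end{proof}

\begin{lem}\label{compare}
If $\mu\in\W$ and $v\in A_1(\mu)$, then $v\mu\in\W$ and $\K(\mu,v\mu)\le8[v]_{A_1(\mu)}$. Moreover, \eqref{KLambda} holds whenever $\K(h)<\infty$.
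\end{lem}
\begin{proof}
Suppose that $\nu\in\W$, $N\ge1$ and $0<\eta\le1$ are such that $\nu(F)\le e^{-\eta}\nu(J)$ whenever $F\subset J$ and $|F|=e^{-N}|J|$. Given $E\subset I$, apply (F1) with density $e^{-N}$ a total of $\lfloor N^{-1}\log(|I|/|E|)\rfloor$ times. Each step multiplies the $\nu$-measure by at least $e^\eta$. Therefore
\begin{equation}\label{iterate}
\log\frac{\nu(I)}{\nu(E)}\ge\eta\Big(\frac1N\log\frac{|I|}{|E|}-1\Big),\qquad\text{and so}\qquad\ell\le\frac{4N}\eta\,\ell_\nu.
\end{equation}

For the first assertion we may take $\mu=dx$. Let $A=[v]_{A_1}$ and $\nu=v\,dx$, which lies in $\W$ by (F2). For $F\subset J$ we have $\nu(F)/\nu(J)\ge|F|/(A|J|)$. This gives $\ell_\nu\le\ell+e\log A\le2A\ell$. Applied to $J\setminus F$, it shows that \eqref{iterate} holds with $N=1$ and $\eta=1/(2A)$.

For \eqref{KLambda}, let $w=h'$ and $\nu=w\,dx$. A change of variables gives
$$H:=\log[(h^{-1})']_{A_\infty}=\sup_J\frac1{\nu(J)}\int_J\log\frac w{w_J}\,d\nu.$$
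If $m=|F|/|J|$ and $a=\nu(F)/\nu(J)$, Jensen's inequality on $F$ and on $J\setminus F$ gives
$$H\ge a\log\frac am+(1-a)\log\frac{1-a}{1-m}\ge a\log\frac1m-\log2.$$
So \eqref{iterate} holds with $N=2(H+1)$ and $\eta=\frac12$. Exchanging $h$ and $h^{-1}$ completes the left inequality in \eqref{KLambda}. The right one follows from Lemma \ref{conseq}.
\end{proof}

In part (a) of the next lemma nothing is assumed about the relative density.

\begin{lem}\label{rdf}
Let $\mu,\nu\in\W$ and $w=d\nu/d\mu$.
\begin{enumerate}
\item[\rm(a)] There is a weight $F$ with $[F]_{A_1(\mu)}\le C$ and $[Fw^{-1/2}]_{A_1(\nu)}\le C$.
\item[\rm(b)] If $\K(\mu,\nu)\le K$ and $\kappa=1+1/(2K)$, there is a weight $F$ with $[F]_{A_1(\mu)}\le CKe^{2K}$ and $[Fw^{-\kappa}]_{A_1(\nu)}\le CKe^{2K}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\kappa=\frac12$ in case (a), and consider the sublinear operator
$$Sf=M_\mu f+w^\kappa M_\nu(fw^{-\kappa}).$$
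Suppose $S$ has norm at most $N$ on a weighted Lebesgue space $X$. Choose $F_0\in X$ with $F_0>0$, and set $F=\sum_{k\ge0}(2N)^{-k}S^kF_0\in X$. Then $0<F<\infty$ and $SF\le2NF$ a.e. Hence both $A_1$ constants are at most $2N$. It remains to choose $X$.

In (a), take $X=L^2(\mu)$. Multiplication by $w^{1/2}$ maps $L^2(\nu)$ isometrically onto $X$. So we may take for $N$ twice the norm of $M$ on $L^2(\R)$.

In (b), put $p=2K$, $r=p'$ and $X=L^r(w^{1-r}\mu)$. Since $\kappa r=2r-1$, multiplication by $w^\kappa$ maps $L^r((w^{-1})^{1-r}\nu)$ isometrically onto $X$. By Lemma \ref{conseq}, both $[w]_{A_p(\mu)}$ and $[w^{-1}]_{A_p(\nu)}$ are at most $e^{K/e}4^K\le e^{2K}$. Applying (F4) to $M_\mu$ and to $M_\nu$ gives $N\le CKe^{2K}$.
\end{proof}

We now construct the building blocks for Theorem \ref{sharp}. For $0<\lambda\le\frac12$ put
$$\rho=2^{-1/(1-\lambda)}\in[\tfrac14,\tfrac12),\qquad\gamma=1-2\rho.$$
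Then $2\rho=\rho^\lambda$, and $\gamma/\lambda\to\log2$ as $\lambda\to0$. Let $\Ca=\bigcap_k\Ca_k$ be the Cantor set with $\Ca_0=[0,1]$, where $\Ca_k$ consists of $2^k$ closed intervals of length $\rho^k$, and $\Ca_{k+1}$ arises by deleting from each of them the open middle part of length $\gamma\rho^k$. Define
$$g_\lambda(x)=\lambda\max\{0,-\log\dist(x,\Ca)\}.$$
This function vanishes outside $[-1,2]$.

\begin{lem}\label{cantor}
We have $g_\lambda e^{\sigma g_\lambda}\in L^1(\R)$ for $\sigma<1$, and $\int_0^1e^{g_\lambda}=\infty$ for small $\lambda$. As $\lambda\to0$, uniformly for $\sigma$ in compact subsets of $(-\infty,1)$,
\begin{equation}\label{limits}
\|g_\lambda\|_{\BMO(e^{\sigma g_\lambda}dx)}\to\frac2{e(1-\sigma)},\qquad\int_0^1e^{\sigma g_\lambda}\cdot\exp\Big(-\sigma\int_0^1g_\lambda\Big)\to\frac{e^{-\sigma}}{1-\sigma}.
\end{equation}
The first limit also holds for the weighted mean oscillation on the single interval $[0,1]$.
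\end{lem}
\begin{proof}
We claim that there is $\eta=\eta(\lambda)$, tending to $0$ with $\lambda$, with the following property. For every $J$ there are $c\in\R$ and $\alpha\in[0,1]$ such that $X=g_\lambda-c$ satisfies
\begin{equation}\label{law}
X\ge-\eta\ \text{ on }J,\qquad\Big|\frac{|\{x\in J:X>u\}|}{|J|}-\alpha e^{-u}\Big|\le\eta e^{-u}\quad(u\ge0),
\end{equation}
and $\alpha\ge1-\eta$ when $J=[0,1]$.

If $\dist(J,\Ca)\ge|J|$, then $g_\lambda$ varies by at most $\lambda\log2$ on $J$. We take $c=\sup_Jg_\lambda$ and $\alpha=0$.

Otherwise $\dist(\cdot,\Ca)\le2|J|$ on $J$. Let $l=\min\{|J|,1\}$, and let $j\ge1$ be the least integer with $\rho^j\le\gamma l$. Let $n$ be the number of intervals of $\Ca_j$ contained in $J$, and set
$$c=-\lambda\log(\gamma\rho^j)>0,\qquad\alpha=n\rho^j/|J|.$$
Since $\rho^j\ge\gamma l/4$ and $g_\lambda\ge-\lambda\log(2l)$ on $J$, we have $X\ge-\lambda\log(8/\gamma^2)$ there, and this bound tends to $0$. For $u\ge0$, the set $\{X>u\}$ is the open $r$-neighborhood of $\Ca$, where $r=\gamma\rho^je^{-u/\lambda}$. Choose $k\ge j$ with $\gamma\rho^{k+1}<r\le\gamma\rho^k$, that is,
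$$(2\rho)^{k+1-j}<e^{-u}\le(2\rho)^{k-j}.$$
The $r$-neighborhood of $\Ca$ contains $\Ca_{k+1}$ and lies in the $r$-neighborhood of $\Ca_k$. The $r$-neighborhoods of the intervals of $\Ca_j$ are disjoint, so at most $n+2$ of them meet $J$. It follows that
$$(1-\gamma)n\rho^je^{-u}\le|\{x\in J:X>u\}|\le\frac{1+2\gamma}{1-\gamma}(n+2)\rho^je^{-u}.$$
As $\rho^j\le\gamma|J|$, this proves \eqref{law}. For $J=[0,1]$ we have $\alpha=\rho^{j\lambda}\ge(\gamma/4)^\lambda\to1$. The claim is proved, and the two integrability assertions follow from it.

Let $P_\alpha=(1-\alpha)\delta_0+\alpha e^{-u}\mathbf 1_{u>0}\,du$. Let $\Psi$ be locally Lipschitz with $|\Psi'(u)|\le Ae^{\theta u}$ for $u\ge-1$, where $0\le\theta<1$. For $\eta\le1$, \eqref{law} and the layer cake formula give
$$\Big|\frac1{|J|}\int_J\Psi(X)\,dx-\int\Psi\,dP_\alpha\Big|\le\frac{2A\eta}{1-\theta}.$$
Apply this to $e^{\sigma u}$, $ue^{\sigma u}$ and $|u-a|e^{\sigma u}$, with $a$ in a bounded set. The total mass of $e^{\sigma u}P_\alpha$ is at least $\min\{1,(1-\sigma)^{-1}\}$. So the mean oscillation of $g_\lambda$ on $J$ with respect to $e^{\sigma g_\lambda}dx$ differs by $o(1)$, uniformly in $J$ and $\sigma$, from the mean absolute deviation of the normalized measure $e^{\sigma u}P_\alpha$. The latter measure is the image of $P_{\alpha'}$ under $u\mapsto u/(1-\sigma)$, where
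$$\alpha'=\frac{\alpha}{\alpha+(1-\alpha)(1-\sigma)}\in[0,1].$$
The measure $P_{\alpha'}$ has mean $\alpha'$ and mean absolute deviation $2\alpha'e^{-\alpha'}\le2/e$, with equality for $\alpha'=1$. This gives the first limit in \eqref{limits}, and its attainment on $[0,1]$. The second follows by taking $\Psi(u)=e^{\sigma u}$ and $\Psi(u)=u$ on $[0,1]$.
\end{proof}

\section{\large Key estimates for the flow}\label{s3}

We first recall why the flow exists. Let $b$ be admissible and put $m(t)=(\partial_xb(t,\cdot))_{[-1,1]}$. For $|x|\le1$,
$$|b(t,x)-b(t,0)-m(t)x|\le2\|\partial_xb(t,\cdot)\|_{\BMO}.$$
Integrating over $[-1,0]$ and over $[0,1]$ shows that
$$a(t)=|b(t,0)|+|m(t)|+\|\partial_xb(t,\cdot)\|_{\BMO}$$
is integrable. In particular, \eqref{adm} describes the same fields as in \cite{JLX}. For $R\ge1$ and $x,y\in[-R,R]$, two applications of Lemma \ref{mean} give
$$|b(t,x)-b(t,y)|\le Ca(t)|x-y|\Big(1+\log R+\log\frac{2R}{|x-y|}\Big).$$
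Hence also $|b(t,x)|\le Ca(t)(1+|x|)\log(2+|x|)$. By Osgood's criterion, trajectories exist globally and are unique in both time directions. So each $\phi_t$ is an increasing homeomorphism of $\R$.

\begin{thm}\label{key}
If $b$ is admissible and $0\le s<t\le T$, then
$$\log\K(\phi_t\circ\phi_s^{-1})\le\frac e2\int_s^t\|\partial_xb(r,\cdot)\|_{\BMO}\,dr.$$
\end{thm}
\begin{proof}
We may assume $s=0$. Let $E\subset I$ be a finite union of intervals, and write $E_r=\phi_r(E)$ and $I_r=\phi_r(I)$. The function $r\mapsto|E_r|$ is a finite sum of differences of trajectories. It is therefore positive and absolutely continuous, with derivative $\int_{E_r}\partial_xb(r,x)\,dx$. The same holds for $|I_r|$. By Lemma \ref{mean}, for a.e.\ $r$,
$$\Big|\frac d{dr}\ell(E_r,I_r)\Big|=e\big|(\partial_xb(r,\cdot))_{I_r}-(\partial_xb(r,\cdot))_{E_r}\big|\le\frac e2\|\partial_xb(r,\cdot)\|_{\BMO}\,\ell(E_r,I_r).$$
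Integration gives \eqref{defK} for $h=\phi_t$ and $K=\exp(\frac e2B(t))$, for all such $E$. Any Borel subset of $I$ can be approximated by finite unions of intervals with respect to the finite nonatomic measure $F\mapsto|F|+|\phi_t(F)|$. So \eqref{defK} holds for all Borel sets.
\end{proof}

Up to a constant factor, the conclusion of Theorem \ref{key} implies its hypothesis.

\begin{prop}\label{necessary}
Let $b(t,\cdot)$ be continuous for a.e.\ $t$, and let $\phi_t$ be increasing homeomorphisms with $\phi_t(x)=x+\int_0^tb(r,\phi_r(x))\,dr$ for all $t$ and $x$. Suppose that $a\in L^1(0,T)$ and
$$\log\K(\phi_t\circ\phi_s^{-1})\le\int_s^ta(r)\,dr\qquad(0\le s<t\le T).$$
Then, for a.e.\ $t$, $b(t,\cdot)$ is locally absolutely continuous and $\|\partial_xb(t,\cdot)\|_{\BMO}\le\frac4ea(t)$.
\end{prop}
\begin{proof}
Fix a Lebesgue point $t$ of $a$ at which $b(t,\cdot)$ is continuous and $\partial_t\phi_t(x)=b(t,\phi_t(x))$ for all rational $x$. For a finite union $E$ of intervals, let $\Delta(E)$ be the sum of the increments of $b(t,\cdot)$ over its components. If $E\subset I$ and all endpoints lie in $\phi_t(\mathbb Q)$, differentiating the hypothesis at $t$ gives
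$$\Big|\Delta(E)-\frac{|E|}{|I|}\Delta(I)\Big|\le\frac{a(t)}e|E|\,\ell(E,I).$$
By continuity this holds for arbitrary endpoints. The right side tends to $0$ with $|E|$, so $b(t,\cdot)$ is absolutely continuous on $I$. Put $f=\partial_xb(t,\cdot)$. Since $|E|\ell(E,I)\le2|I|$, approximation gives $|\int_E(f-f_I)|\le\frac2ea(t)|I|$ for all measurable $E\subset I$. Now take $E=\{x\in I:f>f_I\}$.
\end{proof}

We turn to the construction of fields. Reversing time and concatenating fields shows that $d(h^{-1})=d(h)$ and $d(h_1\circ h_2)\le d(h_1)+d(h_2)$. Hence
$$D(\mu,\nu)=d(h_\nu\circ h_\mu^{-1})\qquad(\mu,\nu\in\W)$$
is symmetric and satisfies the triangle inequality. Translations have cost zero, so $d(h)=D(dx,h'dx)$ when $\K(h)<\infty$.

\begin{lem}\label{path}
Suppose that $\mu_s=e^{sf}\mu\in\W$ for $0\le s\le1$, and that $\beta(s)=\|f\|_{\BMO(\mu_s)}$ is integrable. Then $h_{\mu_1}\circ h_{\mu_0}^{-1}$ is the time-one map of an admissible field with $\|\partial_xb(s,\cdot)\|_{\BMO}=\beta(s)$ for a.e.\ $s$. In particular,
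$$D(\mu,e^f\mu)\le\int_0^1\|f\|_{\BMO(e^{sf}\mu)}\,ds.$$
\end{lem}
\begin{proof}
Write $h_s=h_{\mu_s}$. Since $e^{sf}\le1+e^f$, the map $(s,x)\mapsto h_s(x)$ is continuous, and hence so is $(s,y)\mapsto h_s^{-1}(y)$. For $0<s<1$ we have $f\in L^1_\loc(\mu_s)$. Define
$$b(s,y)=\int_0^{h_s^{-1}(y)}f\,d\mu_s=\int_0^yf(h_s^{-1}(z))\,dz.$$
Then $\|\partial_yb(s,\cdot)\|_{\BMO}=\beta(s)$. Given $R$, choose $I\ni0$ containing $h_s^{-1}([-R,R])$ for all $s$. We have
$$\int_0^1\sup_{|y|\le R}|b(s,y)|\,ds\le\int_I\int_0^1|f|e^{sf}\,ds\,d\mu=\int_I|e^f-1|\,d\mu<\infty,$$
so $b$ is admissible. By Fubini's theorem, $h_s(x)=h_0(x)+\int_0^sb(r,h_r(x))\,dr$. Thus the flow of $b$ is $h_s\circ h_0^{-1}$.
\end{proof}

\begin{lem}\label{moves}
Let $\mu\in\W$, $F\in A_1(\mu)$ and $0\le\theta<1$. Then
$$D(\mu,F\mu)\le C[F]_{A_1(\mu)}^2\qquad\text{and}\qquad D\big(\mu,(M_\mu F)^\theta\mu\big)\le C\log\frac1{1-\theta}.$$
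\end{lem}
\begin{proof}
Let $A=[F]_{A_1(\mu)}$. Jensen's inequality gives $[F^s]_{A_1(\mu)}\le A$ for $0\le s\le1$. By Lemma \ref{compare}, $F^s\mu\in\W$ and $\K(\mu,F^s\mu)\le8A$. Lemma \ref{conseq} then gives $\|\log F\|_{\BMO(\mu)}\le CA$ and $\|\log F\|_{\BMO(F^s\mu)}\le CA^2$. The first bound follows from Lemma \ref{path}.

Let $G=M_\mu F$. By (F3) and Lemma \ref{compare}, $G^s\mu\in\W$ and $\K(\mu,G^s\mu)\le C/(1-s)$ for $0\le s<1$. The case $s=\frac12$ and Lemma \ref{conseq} give $\|\log G\|_{\BMO(\mu)}\le C$. By Lemma \ref{path} with $f=\theta\log G$, and by \eqref{change},
$$D(\mu,G^\theta\mu)\le\int_0^\theta\|\log G\|_{\BMO(G^s\mu)}\,ds\le\int_0^\theta\frac{C\,ds}{1-s}.\qedhere$$
\end{proof}

\section{\large Proof of main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{key} gives $\K(\phi_t^{-1})=\K(\phi_t)\le K$, and Lemma \ref{conseq} gives (i)--(iii).
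\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\sigma_-=1-K$, $\sigma_+=1-1/K$ and $\Sigma=[\sigma_-,\sigma_+]$.

\step{Step 1 - an extremal function} We construct $g\ge0$ such that $e^{\sigma g}dx\in\W$ for $\sigma\in\Sigma$ and
\begin{equation}\label{extremal}
\|g\|_{\BMO(e^{\sigma g}dx)}=\frac2{e(1-\sigma)}\quad(\sigma\in\Sigma),\qquad e^{\sigma g}\notin L^1_\loc\quad(\sigma>1).
\end{equation}
Let $\tau_n=n/(n+1)$. For fixed $n$, Lemma \ref{cantor} shows that as $\lambda\to0$,
$$\|\tau_ng_\lambda\|_{\BMO(e^{\sigma\tau_ng_\lambda}dx)}\to\frac2{e(\tau_n^{-1}-\sigma)}<\frac2{e(1-\sigma)}$$
uniformly on $\Sigma$. So we may choose $\lambda_n\to0$ such that $\int_0^1e^{g_{\lambda_n}}=\infty$ and $G_n=\tau_ng_{\lambda_n}$ satisfies
\begin{equation}\label{block}
\|G_n\|_{\BMO(e^{\sigma G_n}dx)}\le\frac2{e(1-\sigma)}\qquad(\sigma\in\Sigma).
\end{equation}
Let $Q_n=\sum_{k\le n}\int_\R G_ke^{\sigma_+G_k}\,dx<\infty$. Choose $x_1=0$ and $x_n\ge x_{n-1}+3n+3+eKQ_n$, and set
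$$g(x)=\sum_{n\ge1}G_n(x-x_n).$$
The summands are supported in the disjoint intervals $S_n=x_n+[-1,2]$. For $\sigma\in\Sigma$ the function $e^{\sigma g}$ is locally integrable and equals $1$ off these intervals, so $e^{\sigma g}dx\in\W$.

If $J$ meets at most one $S_n$, then \eqref{block} bounds the weighted mean oscillation of $g$ on $J$. Suppose $J$ meets at least two, the last being $S_n$. Then $g=0$ on a subset of $J$ of measure at least $|J|-3n\ge eKQ_n$. The weighted mean oscillation is therefore at most
$$\frac{2\int_Jge^{\sigma g}\,dx}{\int_Je^{\sigma g}\,dx}\le\frac2{eK}\le\frac2{e(1-\sigma)}.$$
By Lemma \ref{cantor}, the weighted mean oscillation on $x_n+[0,1]$ tends to $2/(e(1-\sigma))$. This proves the equality in \eqref{extremal}. If $\sigma>1$, then $\sigma\tau_n\ge1$ for large $n$, and $e^{\sigma g}$ is not integrable on $x_n+[0,1]$.

\step{Step 2 - the two flows} Apply Lemma \ref{path} with $\mu=dx$ and $f=\sigma_\pm g$. We obtain admissible fields whose time-one maps satisfy $h_\pm'=e^{\sigma_\pm g}$. By \eqref{extremal},
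$$B(1)=\Big|\int_0^{\sigma_\pm}\frac{2\,d\sigma}{e(1-\sigma)}\Big|=\frac2e\log K=B.$$

Taking $\sigma=0$ in \eqref{extremal} gives $\|g\|_{\BMO}=2/e$, so $\|\log h_-'\|_{\BMO}=\frac2e(K-1)$. Testing on $x_n+[0,1]$ and using the second limit in \eqref{limits} gives $[h_-']_{A_\infty}\ge e^{K-1}/K$. This is (i).

By \eqref{extremal}, $(h_+')^q\notin L^1_\loc$ for $q>K/(K-1)$, and $(h_-')^{-1/(p-1)}\notin L^1_\loc$ for $1<p<K$. The self-improvement in (F2) now gives (ii). In view of Lemma \ref{conseq}, (ii) excludes $\K(h_\pm)<K$. Hence $\K(h_\pm)=K$ by Theorem \ref{main}.

Finally, $\|g\circ h_+^{-1}\|_{\BMO}=\|g\|_{\BMO(e^{\sigma_+g}dx)}=2K/e=K\|g\|_{\BMO}$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The lower bound is Theorem \ref{key}. For the upper bound assume $K=\K(h)<\infty$, and let $w=h'$.

\step{Step 1 - small distortion} Let $K\le2$. Lemma \ref{conseq} gives $[w]_{A_4}\le C$, so $[w^s]_{A_4}\le C$ for $0\le s\le1$ by Jensen's inequality. By (F2), $w^sdx\in\W$ and $\K(dx,w^sdx)\le C$. Lemmas \ref{path} and \ref{conseq} give
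$$d(h)\le\int_0^1\|\log w\|_{\BMO(w^sdx)}\,ds\le C\|\log w\|_{\BMO}\le C(K-1)\le C\log K.$$

\step{Step 2 - repeated square roots} We claim that for all $\mu_0,\nu_0\in\W$,
\begin{equation}\label{bounded}
\Big|\log\frac{d\nu_0}{d\mu_0}\Big|\le L\ \text{ a.e.}\quad\Longrightarrow\quad D(\mu_0,\nu_0)\le C\log(2+L).
\end{equation}
Given $\mu_k,\nu_k\in\W$, put $w_k=d\nu_k/d\mu_k$, take $F_k$ from Lemma \ref{rdf}(a), and define
$$\mu_{k+1}=F_k\mu_k,\qquad\nu_{k+1}=F_kw_k^{-1/2}\nu_k.$$
These measures lie in $\W$ by Lemma \ref{compare}, and $w_{k+1}=w_k^{1/2}$. The $A_1$ constants in Lemma \ref{rdf}(a) are absolute, so Lemma \ref{moves} gives
$$D(\mu_k,\mu_{k+1})+D(\nu_k,\nu_{k+1})\le C.$$
For $n=\lceil\log_2(1+L)\rceil$ we have $|\log w_n|\le1$, whence $D(\mu_n,\nu_n)\le2$ by Lemma \ref{path}. The triangle inequality proves \eqref{bounded}.

\step{Step 3 - reduction to a bounded density} Let $K>2$, $\mu=dx$ and $\nu=w\,dx$. Take $\kappa$ and $F$ from Lemma \ref{rdf}(b), and put $G=Fw^{-\kappa}$. For some $A\le CKe^{2K}$ we have
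$$F\le M_\mu F\le AF,\qquad G\le M_\nu G\le AG\qquad\text{a.e.}$$
Let $\theta=1/\kappa$, so that $1/(1-\theta)=2K+1$, and define
$$\mu_0=(M_\mu F)^\theta\mu,\qquad\nu_0=(M_\nu G)^\theta\nu.$$
These measures lie in $\W$, and Lemma \ref{moves} gives
$$D(\mu,\mu_0)+D(\nu,\nu_0)\le C\log(2K+1).$$
Since $w(G/F)^\theta=1$,
$$\frac{d\nu_0}{d\mu_0}=\Big(\frac{M_\nu G}G\Big)^\theta\Big(\frac F{M_\mu F}\Big)^\theta\in[A^{-1},A].$$
Thus \eqref{bounded} applies with $L=\log A\le CK$. We conclude that
$$d(h)=D(\mu,\nu)\le C\log(2K+1)+C\log(2+CK)\le C\log K.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{factor}]
If $\K(h)=1$, one factor suffices. Otherwise Theorem \ref{converse} provides a field with $\phi_T=h$ and $B(T)\le C\log\K(h)$. Split $[0,T]$ into at most $1+eB(T)/(2\varepsilon)$ intervals, on each of which $B$ increases by at most $2\varepsilon/e$. By Theorem \ref{key}, the corresponding flow maps $h_j$ satisfy $\K(h_j)\le e^\varepsilon$. By Lemma \ref{conseq}, $\|\log h_j'\|_{\BMO}\le3(e^\varepsilon-1)\le6\varepsilon$. The lower bound on the number of factors follows from the submultiplicativity of $\K$.
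\end{proof}

\end{document}
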